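\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\heading}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\statement}[2]{\par\medskip\noindent{\bf #1} {\it #2}\par\medskip}
\begin{document}

\noindent{\small\bf Ordinary differential equations}\\
\noindent{\small\bf Celestial mechanics}

\begin{center}
{\LARGE\bf An elementary proof of the meromorphic non-integrability of the three-body problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Tsygvintsev's theorem: for all positive masses, the reduced planar three-body problem does not have two additional first integrals meromorphic near the parabolic Lagrangian solution. The proof uses neither computer algebra nor differential Galois theory.
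\end{abstract}

\heading{1. Introduction}

Let three point masses move in a plane under Newtonian attraction. If we fix the center of mass, give the angular momentum a value $k$ and factor out the rotations, there remains a Hamiltonian system with three degrees of freedom. Its integrability would require two first integrals besides the energy.

The classical negative results restrict either the integrals or the masses: Bruns [3] treated algebraic integrals, and Poincar\'e [12] integrals analytic in a small mass parameter. Ziglin [17] found an obstruction free of both restrictions. First integrals meromorphic near a complex orbit yield rational invariants of the monodromy group of the variational equations. Morales-Ruiz and Ramis [10] developed a version of this method based on the differential Galois group.

Tsygvintsev [13] applied Ziglin's method to the parabolic Lagrangian orbit. He proved that for all positive masses and $k\ne0$ the reduced system does not have two additional first integrals meromorphic near this orbit, whether or not they are in involution. His proof passes through a $4\times4$ Fuchsian system with four singular points, whose residues are computed with Maple. It then finds the logarithmic terms of the local solutions, and ends with a case analysis of a matrix with sixteen unknown entries. Boucher and Weil [2] excluded complete integrability along the same orbit by differential Galois theory. The papers [14], [15] build on the computations of [13] and exclude even one additional integral for most masses.

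Short proofs of non-integrability were given by Morales-Ruiz and Simon [11], Maciejewski and Przybylska [7] and Combot [5]. They rest on the Morales--Ramis theory of homogeneous potentials and follow homothetic orbits, which have zero angular momentum. They therefore do not apply to functions defined only on a level $k\ne0$, or only near the parabolic orbit. Nonzero levels are treated in [8], for rational integrals in involution, by a Galois analysis along collinear orbits.

Here we prove the full theorem of [13], with every computation done in the text and with no division into cases. There are three simplifications.
\begin{enumerate}
\item We linearize before reducing. This gives two scalar equations with three singular points. The masses enter through one number $\kappa$, of which we need only know that $0\le\kappa<1$.
\item We compute no logarithmic terms. A two-term recurrence gives the solutions that are single-valued around a finite singular point. They form a Lagrangian plane, and this determines the Jordan form of the local monodromy.
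\item The case analysis is replaced by the nonvanishing of one trace.
\end{enumerate}

The choice of the orbit, the properties of the monodromy which we prove anew in Lemma 5.1, and the passage from unipotent matrices to vector fields and their brackets are due to [13]. The splitting of the variational equations along a Lagrangian orbit is classical, see [9]. A related complex-time argument, in which the symplectic form forces a nilpotent matrix to have square zero, appears for elliptic orbits in the stability study [6, Appendix A]. The only results we quote are Whittaker's reduction, which serves to state the theorem, and three textbook facts on regular singular points.

Sections 2 and 3 describe the system and the orbit. The normal variational equations are derived in Section 4, and their monodromy is studied in Section 5. Section 6 contains the main results, Theorems 6.1 and 6.4, which are Theorems 6.1 and 6.3 of [13]. Section 7 concerns a single additional integral.

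\heading{2. The equations of motion and their reduction}

Choose units so that the positive masses satisfy $m_1+m_2+m_3=1$ and the gravitational constant is $1$. Identify the plane with $\C$ and put $x_{jl}=x_j-x_l$. The configuration space $E=\{x\in\C^3:\sum m_jx_j=0\}$ carries the Hermitian product
$$
\langle x,y\rangle=\sum_j m_jx_j\bar y_j=\sum_{j<l}m_jm_l\,x_{jl}\bar y_{jl}.
$$
Newton's equations
$$
\ddot x_j=-\sum_{l\ne j}m_l\frac{x_{jl}}{|x_{jl}|^3},\qquad x\in E, \leqno(2.1)
$$
form a Hamiltonian system with four degrees of freedom. It preserves the energy $H=\frac12\|\dot x\|^2-\sum_{j<l}m_jm_l/|x_{jl}|$ and the angular momentum $K=\operatorname{Im}\langle\dot x,x\rangle$, which generates the rotations.

Whittaker's rotation-invariant variables $(q,p)$ are defined by
$$
\begin{array}{ll}
x_{13}=q_1e^{i\varphi},& x_{23}=(q_2+iq_3)e^{i\varphi},\\[2pt]
p_1=\operatorname{Re}(m_1\dot x_1e^{-i\varphi}),\quad& p_2+ip_3=m_2\dot x_2e^{-i\varphi}.
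\end{array}
$$
Together with $\varphi$ and $K$ they are local canonical coordinates [16]. On the level $K=k$ they satisfy the {\it reduced system}
$$
\dot q_j=\frac{\partial H}{\partial p_j},\qquad \dot p_j=-\frac{\partial H}{\partial q_j},\qquad j=1,2,3, \leqno(2.2)
$$
where $H$ is expressed through $q,p,k$. This is the system (2.5) of [13]. We shall not need its explicit form.

\medskip
\noindent{\bf Definition 2.1} Meromorphic functions $f_1,\dots,f_m$ on a connected complex manifold are {\it independent} if $df_1\wedge\dots\wedge df_m\not\equiv0$. Their germs at any point are then independent as well.

\heading{3. The parabolic Lagrangian solution}

Let $a\in E$ be the equilateral triangle with $a_{13}=1$, $a_{23}=e^{i\pi/3}$. Since $\sum_l m_la_{jl}=a_j$, the motion $x=z(t)a$ solves (2.1) exactly when $z$ solves Kepler's equation $\ddot z=-z/|z|^3$. A parabolic solution is
$$
z=\tfrac12(1+is)^2,\qquad r=|z|=\tfrac12(1+s^2),\qquad dt=r\,ds,\qquad \dot z=\frac{2i}{1-is}. \leqno(3.1)
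$$
It has $\dot z\bar z=s+i$, $H=0$ and $K=\|a\|^2$. The scaling $x\to\lambda^2x$, $t\to\lambda^3t$, $\lambda\ne0$, preserves the equations and sends $(q,p,k)$ to $(\lambda^2q,\lambda^{-1}p,\lambda k)$. It carries (3.1) to the parabolic solution with any prescribed $k\ne0$, so we assume from now on that $k=\|a\|^2$.

We complexify (2.1) by replacing $\bar x$ with an independent variable $x^*$, and use the asterisk in the same way for other conjugates. Thus $z^*=\frac12(1-is)^2$. Formulas (3.1) embed $\C\setminus\{\pm i\}$ as an orbit $\tilde\Gamma$ in the phase space $\C^8$. Near $\tilde\Gamma$ the mutual distances have single-valued holomorphic branches, equal to $r$ on $\tilde\Gamma$. Hence the equations and the functions $q,p$ are holomorphic there.

The image of $\tilde\Gamma$ under $(q,p)$ is the {\it parabolic Lagrangian solution} $\Gamma\subset\C^6$ of (2.2). The parameter $p_1q_1$ used for it in [13] is a nonconstant affine function of $s$.

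\heading{4. The normal variational equations}

Take a unit vector $b\in E$ orthogonal to $a$, and choose its phase so that
$$
\kappa=\sum_{j<l}m_jm_l\,(a_{jl}\bar b_{jl})^2 \leqno(4.1)
$$
is real and nonnegative. Near $\tilde\Gamma$ we introduce coordinates $Z,\zeta$ by
$$
x=Z(a+\zeta b).
$$
On $\tilde\Gamma$ we have $Z=z$ and $\zeta=0$. Rotations do not change $\zeta$.

\statement{Lemma 4.1}{We have $0\le\kappa<1$. The variational equations along $\tilde\Gamma$ split into those of Kepler's equation, for $\delta Z$ and $\delta Z^*$, and the system
$$
\begin{array}{l}
(\tau(1-\tau)u')'+2u'+3(u+\kappa v)=0,\\[3pt]
(\tau(1-\tau)v')'-2v'+3(v+\kappa u)=0
\end{array}\leqno(4.2)
$$
for $u=\delta\zeta$, $v=\delta\zeta^*$. Here $\tau=(1+is)/2$ and the prime denotes $d/d\tau$.}

{\it Proof.} Since $|a_{jl}|=1$, the triangle inequality gives $\kappa\le\|b\|^2=1$. Equality would make every $b_{jl}$ a real multiple of $a_{jl}$. The three multipliers would be equal, because $a_{12}+a_{23}+a_{31}=0$ is the only real linear relation between the sides of $a$. Then $b$ would be a multiple of $a$, which it is not.

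The variation of $-w/|w|^3$ is $\bigl(\delta w+3(w/\bar w)\,\delta\bar w\bigr)/(2|w|^3)$. We put $\delta x=zy$ in the linearization of (2.1) and use $\ddot z=-z/r^3$. This gives
$$
\ddot y+2\frac{\dot z}{z}\dot y=\frac{3}{2r^3}(y+Sy),\qquad (Sy)_j=\sum_{l\ne j}m_l\,a_{jl}^2\,\bar y_{jl}. \leqno(4.3)
$$
The map $S:E\to E$ is antilinear and $Sa=a$. Moreover
$$
\langle Sy,\tilde y\rangle=\sum_{j<l}m_jm_l\,a_{jl}^2\,\overline{y_{jl}\,\tilde y_{jl}}
$$
is symmetric in $y,\tilde y$. Hence $\langle Sb,a\rangle=\langle Sa,b\rangle=0$, and $Sb=\kappa b$ by (4.1).

Now $y=(\delta Z/z)\,a+ub$, so (4.3) splits. The component along $a$ describes variations within the family of Keplerian motions $x=Za$. By (3.1), the component along $b$, multiplied by $2r^3$, is
$$
\frac{d}{ds}\Bigl((1+s^2)\frac{du}{ds}\Bigr)+4i\frac{du}{ds}=3(u+\kappa\bar u).
$$
Adjoin the conjugate equation and replace $\bar u$ by $v$. Since $1+s^2=4\tau(1-\tau)$ and $d/ds=\frac i2\,d/d\tau$, we obtain (4.2). \hfill$\Box$

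\heading{5. The monodromy group of the system (4.2)}

Let $T_0,T_1$ be the linear maps obtained by continuing the solutions of (4.2) from $\tau=1/2$ counterclockwise along the circles $|\tau|=1/2$ and $|\tau-1|=1/2$. We identify a solution with the value of $(u,v,\dot u,\dot v)\in\C^4$ at $\tau=1/2$, that is, at $s=0$. Put
$$
A=T_0-I,\qquad B=T_1-I.
$$

We use three standard facts about a system $\tau Y'=M(\tau)Y$ with $M$ holomorphic at $0$, see [4, Chapter 4]. A solution which is single-valued around $0$ has at most a pole there. A formal power series solution converges. The eigenvalues of the monodromy around $0$ are the numbers $e^{2\pi i\nu}$, where $\nu$ runs over the eigenvalues of $M(0)$.

For $Y=(u,v,\tau u',\tau v')$ the system (4.2) takes this form, with $M$ holomorphic both at $0$ and at $\infty$.

\statement{Lemma 5.1}{a) $A^2=B^2=0$, and $A$, $B$ have rank $2$.

\noindent b) $\tr AB\ne0$.}

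{\it Proof.} a) The space $L=\ker A$ consists of the solutions $u=\sum u_n\tau^n$, $v=\sum v_n\tau^n$ with finitely many negative powers. For such series (4.2) reads
$$
\begin{array}{l}
n(n+2)\,u_n=(n^2-n-3)\,u_{n-1}-3\kappa\,v_{n-1},\\[3pt]
n(n-2)\,v_n=(n^2-n-3)\,v_{n-1}-3\kappa\,u_{n-1}.
\end{array}\leqno(5.1)
$$
Thus all coefficients with $n<-2$ vanish, and so does $v_{-2}$. For $n=-1$ we get $u_{-1}=u_{-2}$ and $v_{-1}=-\kappa u_{-2}$. The first equation for $n=0$ then becomes
$$
(1-\kappa^2)\,u_{-2}=0.
$$
So there are no negative powers. For $n=1$ we get $u_1=-(u_0+\kappa v_0)$ and $v_1=3(v_0+\kappa u_0)$. The second equation for $n=2$ then becomes
$$
(1-\kappa^2)\,v_0=0.
$$
The coefficients $u_0$ and $v_2$ are free and determine all the others. Hence $\dim L=2$, and every solution in $L$ is holomorphic at $0$ with $v(0)=0$.

For two solutions $(u,v)$ and $(U,V)$ of (4.2), the expression
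$$
\omega=\tau(1-\tau)(u'V-uV'+v'U-vU')+2(uV-vU)
$$
has derivative zero. It is therefore a nondegenerate skew form on the space of solutions, preserved by $T_0$. Evaluating at $\tau=0$ shows that it vanishes on $L$, so $L^\perp=L$. For $\eta\in L$ and any $\xi$ we have $\omega(A\xi,\eta)=\omega(T_0\xi,T_0\eta)-\omega(\xi,\eta)=0$. Thus $\im A\subset L$, that is, $A^2=0$. The symmetry $\tau\leftrightarrow1-\tau$, $u\leftrightarrow v$ of (4.2) gives the same conclusions for $B$.

b) The product $T_0T_1$ is the monodromy around $\infty$. Adding and subtracting the equations (4.2), we see that the eigenvalues of $M(\infty)$ are the four roots of
$$
\nu(\nu+1)=3(1\pm\kappa). \leqno(5.2)
$$
They are real. Since $2<3(1+\kappa)<6$, one of them lies strictly between $1$ and $2$. So $\tr T_0T_1$ is a sum of four numbers of modulus one, not all equal to $1$, and it differs from $4$. By a), $\tr T_0T_1=4+\tr AB$. \hfill$\Box$

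\medskip
We now relate $T_0,T_1$ to the nonlinear flow. Let $o\in\tilde\Gamma$ be the point $s=0$, and let $\Sigma$ be the germ at $o$ of the hypersurface $d|Z|/dt=0$. It is invariant under small rotations, and it is transverse to the flow because $\ddot r\ne0$ at $s=0$. Each of the two circles above is a loop in $\tilde\Gamma$. Following the nearby orbits along these loops until they return to $\Sigma$, we obtain two germs of biholomorphisms $g_0,g_1$ of $(\Sigma,o)$.

A first integral meromorphic near $\tilde\Gamma$ does not depend on the time coordinate of a flow box at $o$. It therefore restricts to a meromorphic germ on $\Sigma$, and this germ is invariant under $g_0,g_1$. Independent integrals give independent germs. The same holds within the level $K=k$.

\statement{Lemma 5.2}{The functions $H$, $K-k$, $\psi=\arg Z$ and $\xi=(\zeta,\zeta^*,\dot\zeta,\dot\zeta^*)$ are coordinates on $\Sigma$ centered at $o$. In these coordinates $g_j$ preserves $H$ and $K$, commutes with the translations of $\psi$, and has linear part $\diag(I_3,T_j)$.}

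{\it Proof.} Put $c=\operatorname{Im}(\dot Z\bar Z)$. Like $|Z|$ and $\arg Z$, this function is extended holomorphically from the real phase space. Clearly $|Z|,c,\psi,\xi$ are coordinates on $\Sigma$. For $\xi=0$ we have
$$
K=\|a\|^2c,\qquad H=\|a\|^2\Bigl(\frac{c^2}{2|Z|^2}-\frac1{|Z|}\Bigr).
$$
At $o$, where $|Z|=1/2$ and $c=1$, we have $\partial H/\partial|Z|\ne0$. So $H,K$ can replace $|Z|,c$. The maps $g_j$ commute with the rotations, which act by translating $\psi$.

The linear part of $g_j$ is obtained by continuing variations along the loop, modulo the tangent to $\tilde\Gamma$. It preserves $dH$ and $dK$. The functions $\xi$ are single-valued near $\tilde\Gamma$ and vanish on it, so by Lemma 4.1 their variations are transformed by $T_j$. Finally, on $\Sigma$ the angle $\psi$ is the argument of the Laplace vector $-ic\dot Z-Z/|Z|$. This vector is a first integral of Kepler's equation, single-valued near $\tilde\Gamma$ and equal to $1$ on it. The same is true of its conjugate. By Lemma 4.1 their variations are constant, so $d\psi$ is preserved. \hfill$\Box$

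\heading{6. Absence of additional meromorphic first integrals}

\statement{Theorem 6.1}{Let the masses be positive and $k\ne0$. The reduced system (2.2) has no first integrals $F_1,F_2$, meromorphic in a connected neighborhood of $\Gamma$, such that $H,F_1,F_2$ are independent.}

We need two lemmas. The first is Ziglin's general lemma. For completeness we include its classical proof (see [17], [1]), written with logarithmic differentials.

\statement{Lemma 6.2 (Ziglin)}{If some germs of biholomorphisms of $(\C^n,0)$ have $m$ independent common meromorphic invariants, then their linear parts have $m$ independent common rational invariants.}

{\it Proof.} Let $f$ be a nonzero germ of a meromorphic function or form. Its pull-back by the dilation $y\mapsto\varepsilon y$ expands as $\varepsilon^{\ord f}(f^\circ+O(\varepsilon))$, where $\ord f$ is an integer and $f^\circ\ne0$ is rational and homogeneous. If a function $f$ is invariant under $g$, then $f^\circ$ is invariant under the linear part of $g$.

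For independent invariants $f_1,\dots,f_m$ put $\Omega=\bigwedge_j df_j/f_j$. Its pull-back tends to $\bigwedge_j df_j^\circ/f_j^\circ$ as $\varepsilon\to0$, so $\ord\Omega\ge0$. Choose the invariants so that $\ord\Omega$ is minimal. We claim that the $f_j^\circ$ are then independent.

Otherwise, being rational, they satisfy a polynomial relation $Q(f^\circ)=0$. Take $Q\ne0$ of least degree, and give its $j$-th variable the weight $\ord f_j$. Each weighted homogeneous component of $Q$ is again a relation, so we may assume that $Q$ has a single weight $w$. Some partial derivative of $Q$, say $Q_1$, is nonzero, and $Q_1(f^\circ)\ne0$ because $Q_1$ has lower degree. Hence
$$
\ord\bigl(f_1Q_1(f)\bigr)=w<\ord Q(f),
$$
where $Q(f)\ne0$ by independence. Replacing $f_1$ by the invariant $Q(f)$ multiplies $\Omega$ by $f_1Q_1(f)/Q(f)$. This lowers its order, a contradiction. \hfill$\Box$

\statement{Lemma 6.3}{Two germs of biholomorphisms of $(\C^d\times\C^4,0)$ with linear parts $\diag(I_d,T_0)$ and $\diag(I_d,T_1)$ have at most $d+1$ independent common meromorphic invariants.}

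{\it Proof.} By Lemma 6.2 it suffices to consider rational invariants $R(h,\xi)$ of the linear parts, where $h\in\C^d$, $\xi\in\C^4$. Since $T_0^n=I+nA$, we have $R(h,\xi+nA\xi)=R(h,\xi)$ for all integers $n$, and hence identically in $n$. So $R$ is annihilated by the vector field $A\xi$. It is likewise annihilated by $B\xi$, and therefore by $[A,B]\xi$. It remains to show that these three fields are linearly independent at one point. They are then independent almost everywhere, and the differentials of the invariants span at most $(d+4)-3$ dimensions.

As $\tr AB\ne0$, there is a vector $e\ne0$ with $ABe=\mu e$, $\mu\ne0$. It lies in $\im A$, so $Ae=0$. Complete it to a basis $e,Af$ of the plane $\im A$. The vector $Be$ is not in this plane, because $A(Be)\ne0$. For $\xi=e+\varepsilon f$ and $\varepsilon\to0$ we have
$$
\bigl(\varepsilon^{-1}A\xi,\ B\xi,\ [A,B]\xi\bigr)\longrightarrow(Af,\ Be,\ \mu e).
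$$
The limit is an independent triple, so the fields are independent at $\xi$ for small $\varepsilon\ne0$. \hfill$\Box$

\medskip
{\it Proof of Theorem 6.1.} Suppose that $F_1,F_2$ exist, and pull back $H,F_1,F_2$ by the submersion $(q,p)$. We obtain three independent rotation-invariant first integrals of (2.1), meromorphic near $\tilde\Gamma$ in the level $K=k$. Their restrictions to $\Sigma\cap\{K=k\}$ depend only on $(H,\xi)$. By Lemma 5.2, the maps $g_j$ act on these five variables with linear parts $\diag(1,T_j)$. Lemma 6.3 with $d=1$ allows only two independent invariants. \hfill$\Box$

\medskip
The same count applies to the problem before the reduction by rotations.

\statement{Theorem 6.4}{For all positive masses, the planar three-body problem (2.1) does not have four independent first integrals in involution which are meromorphic in a connected neighborhood of the parabolic Lagrangian solution $\tilde\Gamma$.}

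{\it Proof.} Let $F_1,\dots,F_4$ be such integrals. By Lemma 5.2 and Lemma 6.3 with $d=3$, the five integrals $K,F_1,\dots,F_4$ are dependent. So $dK$ is almost everywhere a linear combination of the $dF_j$, and $K$ is in involution with every $F_j$. The restrictions of the $F_j$ to $\Sigma$ therefore depend only on $(H,K-k,\xi)$. The maps $g_0,g_1$ act on these six variables, and Lemma 6.3 with $d=2$ allows only three independent invariants. \hfill$\Box$

\heading{7. Final remarks}

The value of $\kappa$ played no role above. To find it, take $b$ proportional to $(\bar a_{23}/m_1,\bar a_{31}/m_2,\bar a_{12}/m_3)$ and expand (4.1). The result is
$$
\kappa=|m_1+e^{2\pi i/3}m_2+e^{4\pi i/3}m_3|=\sqrt{1-3\sigma},\qquad \sigma=m_1m_2+m_2m_3+m_3m_1.
$$
The exponents (5.2) thus agree, modulo integers, with those found in [13]. The fourth singular point in [13] is an apparent one. It arises because $q_1$, which is stationary at $s=0$, is used there as the time.

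Lemma 5.1 also yields the sharper result of [14], [15]: if $\sigma\notin\{1/3,\,8/27,\,2/9\}$, then (2.2) has no first integral meromorphic near $\Gamma$ and independent of $H$. Following those papers, consider the matrix
$$
T_0T_1+(T_0T_1)^{-1}-2I=AB+BA.
$$
Its eigenvalues are $\mu_\pm=-4\sin^2\pi\nu_\pm$, where $\nu_\pm$ are the positive roots of (5.2). We have $1<\nu_+<2$, $0<\nu_-\le\nu_+$ and $2<\nu_++\nu_-\le\sqrt{13}-1$. Hence $\mu_\pm$ are distinct and nonzero unless $\nu_+=\nu_-$, $\nu_-=1$ or $\nu_+=\nu_-+1$. These are the three excluded values of $\sigma$.

For the other values, $\mu_\pm$ are eigenvalues of $AB$, because $AB$ and $BA$ have the same spectrum and annihilate each other. Let $e_\pm$ be corresponding eigenvectors. Then $Ae_\pm=0$, and $e_+,e_-,Be_+,Be_-$ is a basis. At the sum $\xi$ of these four vectors, $A\xi$, $B\xi$, $ABA\xi$, $BAB\xi$ are independent, since $\mu_+\ne\mu_-$. As $2ABA=[[A,B],A]$ and $2BAB=[[B,A],B]$, all four fields annihilate the rational invariants. The bound in Lemma 6.3 therefore drops from $d+1$ to $d$, and the proof of Theorem 6.1 gives the assertion.

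\heading{References}

\noindent[1] A. Baider, R. Churchill, D. Rod, M. Singer, {\it On the infinitesimal geometry of integrable systems}, Fields Inst. Commun. 7, 5--56 (1996).

\noindent[2] D. Boucher, J.-A. Weil, {\it Application of J.-J. Morales and J.-P. Ramis' theorem to test the non-complete integrability of the planar three-body problem}, IRMA Lect. Math. Theor. Phys. 3, 163--177 (2003).

\noindent[3] H. Bruns, {\it \"Uber die Integrale des Vielk\"orper-Problems}, Acta Math. 11, 25--96 (1887).

\noindent[4] E.A. Coddington, N. Levinson, {\it Theory of Ordinary Differential Equations}, McGraw-Hill, New York (1955).

\noindent[5] T. Combot, {\it Integrability and non integrability of some $n$ body problems}, arXiv:1509.08233 (2015).

\noindent[6] X. Hu, L. Wu, {\it The linear stability diagram of the elliptic Lagrange triangle}, arXiv:2611.40170 (2026).

\noindent[7] A.J. Maciejewski, M. Przybylska, {\it Partial integrability of Hamiltonian systems with homogeneous potential}, Regul. Chaotic Dyn. 15, 551--563 (2010).

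\noindent[8] A.J. Maciejewski, M. Przybylska, T. Combot, {\it Non-integrability of the $n$-body problem}, arXiv:2502.01426 (2025).

\noindent[9] K.R. Meyer, D.S. Schmidt, {\it Elliptic relative equilibria in the $N$-body problem}, J. Differential Equations 214, 256--298 (2005).

\noindent[10] J.J. Morales-Ruiz, J.-P. Ramis, {\it Galoisian obstructions to integrability of Hamiltonian systems}, Methods Appl. Anal. 8, 33--96 (2001).

\noindent[11] J.J. Morales-Ruiz, S. Simon, {\it On the meromorphic non-integrability of some $N$-body problems}, Discrete Contin. Dyn. Syst. 24, 1225--1273 (2009).

\noindent[12] H. Poincar\'e, {\it Les m\'ethodes nouvelles de la m\'ecanique c\'eleste}, vol. 1, Gauthier-Villars, Paris (1892).

\noindent[13] A. Tsygvintsev, {\it The meromorphic non-integrability of the three-body problem}, J. Reine Angew. Math. 537, 127--149 (2001). Numbering as in arXiv:math/0009218.

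\noindent[14] A. Tsygvintsev, {\it Non-existence of new meromorphic first integrals in the planar three-body problem}, Celestial Mech. Dynam. Astronom. 86, 237--247 (2003).

\noindent[15] A. Tsygvintsev, {\it On some exceptional cases in the integrability of the three-body problem}, Celestial Mech. Dynam. Astronom. 99, 23--29 (2007).

\noindent[16] E.T. Whittaker, {\it A Treatise on the Analytical Dynamics of Particles and Rigid Bodies}, 4th ed., Cambridge University Press (1937).

\noindent[17] S.L. Ziglin, {\it Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics I}, Funct. Anal. Appl. 16, 181--189 (1982).

\end{document}
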